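\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=15cm,textheight=21cm,heightrounded]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\edge}{{\rm e}}
\newcommand{\vv}{{\rm v}}
\newcommand{\oo}{{\rm o}}
\newcommand{\tO}{\widetilde{O}}

\title{Positive solutions of arbitrary mass for $L^2$-supercritical\\ NLS equations on metric graphs}
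\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the mass-supercritical nonlinear Schr\"odinger equation has infinitely many positive bound states of any prescribed mass on every compact metric graph. More generally, on every connected, locally finite graph with edge lengths bounded away from zero, positive bound states exist for every mass, and their frequencies are unbounded above unless the graph is a tree with finitely many edges and at most one vertex of odd degree. The proof rests on a finite-dimensional reduction around a long train of solitons, placed along a path or a cycle chosen according to the parity of the degrees.
\end{abstract}

\medskip

{\small\noindent Key Words: Nonlinear Schr\"odinger equations; $L^2$-supercritical; Metric graphs; Positive normalized solutions; Lyapunov--Schmidt reduction.}

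\section{Introduction and main results}\label{intro}

We study positive critical points of the NLS energy
\[
E(u,\cG)=\frac12\int_\cG|u'|^2\,dx-\frac1p\int_\cG|u|^p\,dx,\qquad p>6,
\]
on a metric graph $\cG$, among the functions $u\in H^1(\cG)$ with prescribed mass
\begin{equation}\label{mass}
\int_\cG u^2\,dx=\mu>0.
\end{equation}
These \emph{bound states} solve, for some multiplier $\lambda\in\R$,
\begin{equation}\label{nls}
\begin{cases}
-u''+\lambda u=u^{p-1},\quad u>0&\text{on every edge},\\
\sum_{\edge\succ\vv}u_\edge'(\vv)=0&\text{at every vertex $\vv$},
\end{cases}
\end{equation}
where the sum runs over the derivatives pointing away from $\vv$. We refer to \cite{KNP} for background. Since $p>6$, the energy is unbounded from below on the constraint.

On a compact graph there is always a constant solution. Chang, Jeanjean and Soave \cite{CJS} found a second positive solution, of mountain pass type, for $\mu$ below the threshold $\mu_1$ at which the constant ceases to be a local minimizer. They asked whether the restriction $\mu<\mu_1$ can be removed. Later progress concerns solutions which \emph{change sign}. Jeanjean and Song \cite{JS} obtained many of them for small masses, and Galant and Weth \cite{GW} obtained infinitely many for every mass; see also Song and Zou \cite{SZ}. The solutions of \cite{GW} have negative multipliers in the convention of \eqref{nls}, which is incompatible with positivity. To our knowledge, the existence of even one non-constant positive solution of arbitrary mass on a general compact graph has remained open.

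On non-compact graphs, every mass has been reached when the nonlinearity acts only on the bounded edges \cite{BCJS,CGJT}. For problem \eqref{nls}, Dovetta, Jeanjean and Serra \cite{DJS} found a positive solution of small mass on periodic graphs, and on graphs with finitely many edges having a pendant or a signpost. Their Theorem 1.4, attributed there to Galant, covers large masses when each vertex carries an even number of half-lines.

Here we obtain positive solutions of every mass on all these graphs, and we determine exactly when there are such solutions with arbitrarily large multiplier.

\subsection*{Basic notations and main results}

As in \cite{DJS}, $\mathbf G$ is the class of connected metric graphs with at most countably many edges, all vertices of finite degree, and edge lengths bounded away from zero. Half-lines, loops and multiple edges are allowed; a loop counts twice in the degree. Vertices of degree two do not affect \eqref{nls}, so we erase them, keeping one if $\cG$ is a circle or a line. A vertex is \emph{odd} or \emph{even} according to its degree. Functions in $H^1(\cG)$ are continuous, and a solution always belongs to $H^1(\cG)$.

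Let $\phi$ be the \emph{soliton}, that is, the positive even solution in $H^1(\R)$ of $-\phi''+\phi=\phi^{p-1}$. We set
\[
m:=\int_\R\phi^2\,dx,\qquad \alpha:=\frac{p-6}{p-2}\in(0,1).
\]

\begin{theorem}\label{thm: compact}
Let $\cG$ be a compact metric graph, $p>6$ and $\mu>0$. For every sufficiently large integer $k$, problem \eqref{mass}--\eqref{nls} has a positive non-constant solution $(u_k,\lambda_k)$, and, as $k\to\infty$,
\begin{equation}\label{asym}
\lambda_k=(1+o(1))\left(\frac{km}{\mu}\right)^{2/\alpha},\qquad
E(u_k,\cG)=\left(\frac{p-6}{2(p+2)}+o(1)\right)\mu\lambda_k .
\end{equation}
In particular, there are infinitely many positive solutions of mass $\mu$, with energies tending to $+\infty$.
\end{theorem}

This is a particular case of a result for the whole class $\mathbf G$. We call $\cG$ \emph{exceptional} if it is a tree with finitely many edges and at most one odd vertex. Star graphs made of half-lines are exceptional. Compact graphs, the tadpole graph, and periodic graphs other than the line are not.

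\begin{theorem}\label{thm: general}
Let $\cG\in\mathbf G$ and $p>6$. For every $\mu>0$, problem \eqref{mass}--\eqref{nls} has a positive non-constant solution. Moreover:
\begin{itemize}
\item[(i)] if $\cG$ is not exceptional, all the conclusions of Theorem \ref{thm: compact} hold;
\item[(ii)] if $\cG$ is exceptional, the multipliers of the positive solutions of mass $\mu$ are bounded from above.
\end{itemize}
\end{theorem}

\begin{remark}
The range $p>6$ in Theorem \ref{thm: compact} is optimal. If $2<p\le6$ and $\mu$ is small, the constant is the only positive solution; see Proposition \ref{prop: sharp}.
\end{remark}

\begin{remark}
The solutions of \cite{CJS} have Morse index at most $2$, and this feature cannot be kept for large masses. Indeed, on a compact graph, \cite[Theorem 1.3]{CDGJT} implies that solutions with bounded Morse index and $\lambda\to+\infty$ have mass $O(\lambda^{-\alpha/2})$. On the other hand, positive solutions with bounded $\lambda$ are uniformly bounded \cite[Section 2]{DJS}.
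\end{remark}

Let us describe the proof. Put $\lambda=L^2$ and dilate $\cG$ by the factor $L$. A configuration of $k$ solitons has mass about $kmL^{-\alpha}$, so we need $k$ of order $L^\alpha$. We place the solitons along a path or a cycle, using a periodic solution of the ODE whose period $T$ has order $L^{1-\alpha}$. The difficulty is to cross the vertices, where the periodic solution may have any phase. We choose the path or cycle so that the remaining edges at each vertex can be grouped in pairs. On each pair we put the two translates of $\phi$ which have the correct value at the vertex and opposite derivatives. Their contributions to the Kirchhoff condition cancel, both in the equation and in its linearization. (One configuration leaves an unpaired edge, and is handled by an explicit choice of phase.) The error is then $O(e^{-cL})$, while the inverse of the linearized operator costs only $e^{CT}=e^{o(L)}$.

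Several ingredients have precedents. The pairs of translates are the shifted states of even star graphs \cite{ACFN,KP1}. Period functions and Dirichlet-to-Neumann maps are standard tools on graphs \cite{KP2,KNP}. Lyapunov--Schmidt reductions giving a fixed number of peaks on graphs appear in \cite{DGMP,CDPS}, and were used for normalized solutions in Euclidean domains in \cite{PPVV}. Taking the number of peaks as the large parameter is an idea of Wei and Yan \cite{WY}. Recovering the mass from the dependence of the action on $\lambda$ is in the spirit of \cite{DDGS,GW}.

Section \ref{sec: ode} concerns the periodic solutions, and Section \ref{sec: red} the reduction. In Section \ref{sec: core} we treat graphs with a cycle or two odd vertices, which suffices for Theorem \ref{thm: compact}. Section \ref{sec: tree} deals with the remaining infinite trees, and Section \ref{sec: end} with exceptional graphs.

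\section{Periodic solutions close to the soliton}\label{sec: ode}

Throughout, $c$ and $C$ denote positive constants which may change from line to line. Let $W(t):=t^2-\frac2pt_+^p$. Along a solution of
\begin{equation}\label{ode}
-v''+v=v_+^{p-1},\qquad\text{that is,}\qquad v''=\tfrac12W'(v),
\end{equation}
the \emph{level} $h=W(v)-(v')^2$ is constant. The soliton has level $0$ and maximum $M:=(p/2)^{1/(p-2)}$, and $\phi+|\phi'|+|\phi''|\le Ce^{-|x|}$.

For $0<h<W(1)$, let $a\in(0,1)$ and $b\in(1,M)$ be the positive roots of $W=h$. Let $U=U_h$ be the solution of \eqref{ode} with $U(0)=b$ and $U'(0)=0$. It is even and periodic, with minimal period $T=T(h)$, and it decreases from $b$ to $a$ on $[0,T/2]$. All these objects are smooth in $h$. We write $T'=dT/dh$.

\begin{lemma}\label{lem: ode}
For small $h>0$ the following hold.
\begin{itemize}
\item[(i)] $T'\le-c/h$, and hence $T\ge c\log(1/h)$.
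\item[(ii)] As $h\to0$, the integrals of $U^2$, $(U')^2$ and $U^p$ over a period tend to those of $\phi^2$, $(\phi')^2$ and $\phi^p$ over $\R$.
\item[(iii)] The functions $y_1:=U'$ (odd) and $y_2:=\partial_hU$ (even) solve $-y''+y=(p-1)U^{p-2}y$. They satisfy $y_1'y_2-y_1y_2'=1/2$ and
\begin{equation}\label{monodromy}
y_2(x+T)=y_2(x)-T'y_1(x).
\end{equation}
Moreover, $|T'|\le e^{CT}$ and $|y_i(x)|+|y_i'(x)|\le(1+|x|)e^{CT}$ on $\R$, while $y_2,y_2'$ are bounded on $[0,1]$ uniformly in $h$.
\item[(iv)] There is a smooth function $\sigma=\sigma(h)>0$ such that $U'(\sigma)=-\sqrt{h/3}$, $\sigma=O(h^{1/2})$ and $\sigma'=O(h^{-1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $h\le a^2\le Ch$. As $h\to0$, $U\to\phi$ in $C^2_{\rm loc}(\R)$ and $U(T/2)=a\to0$, so that $T\to\infty$.

(i) We use a classical expression for $T'$, cf.\ \cite{CW}. The function $\xi:=(W-W(1))/W'$ is smooth on $(0,\infty)$, and $\xi'(t)\sim W(1)/(2t^2)$ as $t\to0^+$. Integrate $(\xi(U)U')'$ over $[0,T/2]$, using $\xi(U)W'(U)=(U')^2+h-W(1)$. This gives
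\[
(W(1)-h)\frac T2=\int_0^{T/2}(2\xi'(U)+1)(U')^2\,dx=\int_a^b(2\xi'(t)+1)\sqrt{W(t)-h}\,dt.
\]
Differentiating in $h$ and returning to the variable $x$, we find
\[
(W(1)-h)T'=\int_0^{T/2}(1-2\xi'(U))\,dx.
\]
The integrand is negative where $U$ is smaller than some fixed $t_0>0$. The rest of $[0,T/2]$ has bounded length, and contributes $O(1)$. On $[T/2-1,T/2]$ we have $U\le a\cosh1$, because $U''\le U$, and so this interval contributes at most $-c/h$.

(ii) Fix $x_0>0$ with $\phi(x_0)<1/2$. On $[x_0,T/2]$ we have $U\le1/2$, and hence $U''\ge U/4$. As $U'(T/2)=0$, comparison with a multiple of $\cosh((T/2-x)/2)$ gives $U\le Ce^{-x/2}$ on $[0,T/2]$. Since $|U'|\le U$, dominated convergence applies.

(iii) The identities follow by differentiating in $h$ the equation, the relation $W(U)-(U')^2=h$, and the relation $U_h(x+T(h))=U_h(x)$. The data $y_2(0)=1/W'(b)$ and $y_2'(0)=0$ are bounded. By Gronwall's lemma, $|y_2|+|y_2'|$ is then at most $C$ on $[0,1]$, and at most $e^{CT}$ on $[0,T]$. Since $y_2'(T)=-T'y_1'(0)$ and $y_1'(0)\to\phi''(0)<0$, we obtain $|T'|\le e^{CT}$. The bound on $\R$ follows from \eqref{monodromy}.

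(iv) On a fixed interval $[0,x_1]$ we have $U''\le-c$. Hence this interval contains a unique $\sigma$ with $U'(\sigma)=-\sqrt{h/3}$, and $\sigma=O(h^{1/2})$. Differentiation gives $U''(\sigma)\sigma'+y_2'(\sigma)=-1/(2\sqrt{3h})$.
\end{proof}

\section{A finite-dimensional reduction}\label{sec: red}

Fix $\cG\in\mathbf G$, $p>6$ and $\mu>0$, and let $\ell_0\in(0,1]$ be a lower bound for the edge lengths. Let $\cG_L$ be the graph $\cG$ dilated by $L$. On $H^1(\cG_L)$, whose norm is denoted by $\|\cdot\|$, we consider the $C^2$ functional
\[
I(v):=\frac12\|v\|^2-\frac1p\int_{\cG_L}v_+^p\,dx.
\]
If $\ell_0L\ge1$, then $\|v\|_\infty\le C\|v\|$ with $C$ independent of $L$. We identify $v$ with the function $u(x)=L^{2/(p-2)}v(Lx)$ on $\cG$. Then
\begin{equation}\label{scaling}
\int_\cG u^2=L^{-\alpha}\int_{\cG_L}v^2,\qquad
J_L(u):=\frac12\int_\cG\left(|u'|^2+L^2u^2\right)-\frac1p\int_\cG u_+^p=L^{2-\alpha}I(v).
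\end{equation}
A critical point $v\ne0$ of $I$ is non-negative, as one sees by testing with its negative part. It is in fact positive, by the Kirchhoff condition, uniqueness for the Cauchy problem and connectedness. Thus $u$ solves \eqref{nls} with $\lambda=L^2$.

For a large integer $k$, let
\[
L_k:=(km/\mu)^{1/\alpha},\qquad L\in[L_k/2,2L_k].
\]
Asymptotic notation refers to $k\to\infty$. All estimates are uniform in $L$ and in the parameter $\theta$ introduced below. We write $A\lesssim B$, or $A=\tO(B)$, if $|A|\le e^{o(L)}B$. In particular, powers of $k$ and of $L$ are $\tO(1)$.

\begin{definition}\label{def: adm}
Consider functions $Z\in H^1(\cG_L)$ and $Y_1,\dots,Y_n\in L^2(\cG_L)$, with $0\le n\le k$, depending on $L$ and possibly on a finite-dimensional parameter $\theta$. Suppose that the dependence is $C^1$ once the functions are transported to $\cG$, and set
\[
\cL:=-\frac{d^2}{dx^2}+1-(p-1)Z^{p-2}.
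\]
We call the family \emph{admissible} if, for large $k$:
\begin{itemize}
\item[(A1)] $Z$ has compact support, $0\le Z\le M$, and $\|Y_j\|_2\lesssim1$;
\item[(A2)] the integrals of $Z^2$, $(Z')^2$, $Z^p$ are $k(1+o(1))$ times those of $\phi^2$, $(\phi')^2$, $\phi^p$ over $\R$;
\item[(A3)] $\|I'(Z)\|\le e^{-cL}$;
\item[(A4)] whenever $y\in H^1(\cG_L)$, $F\in L^2(\cG_L)$ and $\beta\in\R^n$ satisfy $\cL y=F+\sum_j\beta_jY_j$ with Kirchhoff conditions,
\[
\|y\|+|\beta|\lesssim\|F\|_2+\sum_j\left|\int yY_j\right|.
\]
\end{itemize}
\end{definition}

To check (A4) we shall use the following inequality, obtained by testing the equation with $y$:
\begin{equation}\label{coercive}
\|y\|\le C\Big(\|y\|_{L^2(\Omega)}+\|F\|_2+\Big\|\sum_j\beta_jY_j\Big\|_2\Big),\qquad\Omega:=\{(p-1)Z^{p-2}>1/2\}.
\end{equation}

\begin{lemma}\label{lem: red}
Given an admissible family, for large $k$ there exist $w\in H^1(\cG_L)$ and $\beta\in\R^n$, of class $C^1$ in $(L,\theta)$ in the above sense, such that $v:=Z+w$ satisfies
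\begin{equation}\label{projected}
I'(v)=\sum_j\beta_jY_j,\qquad\int wY_j=0\quad\text{for all $j$},\qquad\|w\|+|\beta|\le e^{-cL}.
\end{equation}
The corresponding function $u$ on $\cG$ satisfies
\begin{equation}\label{expansion}
\int_\cG u^2=\mu\left(\frac{L_k}{L}\right)^{\alpha}(1+o(1)),\qquad
J_L(u)=\frac{\mu L^2}{2-\alpha}\left(\frac{L_k}{L}\right)^{\alpha}(1+o(1)).
\end{equation}
If, for every large $k$, one can choose $(L,\theta)$ so that $\beta=0$ and $\int_\cG u^2=\mu$, then the conclusions of Theorem \ref{thm: compact} hold on $\cG$.
\end{lemma}

\begin{proof}
Consider the operator
\[
\cA(\psi,\beta):=\Big(I''(Z)\psi-\sum_j\beta_jY_j,\ \Big(\int\psi Y_j\Big)_j\Big)
\]
from $H^1(\cG_L)\times\R^n$ to $H^1(\cG_L)^*\times\R^n$. By (A1) it is a compact perturbation of an isomorphism. Suppose that $\cA(\psi,\beta)=(f,\nu)$, and let $g\in H^1(\cG_L)$ represent $f$. Then $y=\psi-g$ solves
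\[
\cL y=(p-1)Z^{p-2}g+\sum_j\beta_jY_j
\]
with Kirchhoff conditions, and (A4) gives $\|\psi\|+|\beta|\lesssim\|f\|+|\nu|$. Hence $\cA$ is invertible and $\|\cA^{-1}\|\lesssim1$.

The remainder $N(w):=I'(Z+w)-I'(Z)-I''(Z)w$ satisfies $N(0)=0$ and $\|N'(w)\|\le C\|w\|$ for $\|w\|\le1$. With $c$ as in (A3), the map
\[
(w,\beta)\mapsto-\cA^{-1}\big(I'(Z)+N(w),0\big)
\]
is therefore a contraction of the ball of radius $e^{-cL/2}$ into its interior. Its fixed point satisfies \eqref{projected}. The regularity in $(L,\theta)$ follows from its uniqueness and from the implicit function theorem, applied on the fixed graph $\cG$.

The identities $\int((\phi')^2+\phi^2)=\int\phi^p$ and $(\phi')^2=W(\phi)$ show that the action of the soliton on $\R$ equals $m/(2-\alpha)$. Thus \eqref{expansion} follows from (A2), \eqref{scaling} and $km=\mu L_k^\alpha$.

Finally, if $\beta=0$ and $\int u^2=\mu$, then $(u,L^2)$ solves \eqref{mass}--\eqref{nls}, and $L/L_k\to1$ by \eqref{expansion}. Since $E(u,\cG)=J_L(u)-\mu L^2/2$ and $\frac1{2-\alpha}-\frac12=\frac{p-6}{2(p+2)}$, we obtain \eqref{asym}. There is at most one positive constant of mass $\mu$, so $u$ is not constant for large $k$.
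\end{proof}

From now on, $\chi:\R\to[0,1]$ is a smooth function supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$.

\section{Graphs with a cycle or two odd vertices}\label{sec: core}

This section contains the main construction.

\begin{proposition}\label{prop: core}
If $\cG\in\mathbf G$ has a cycle or two odd vertices, then the conclusions of Theorem \ref{thm: compact} hold on $\cG$.
\end{proposition}

\subsection*{The approximate solution}

Under this assumption, $\cG$ contains a compact subgraph $\cP$ of one of the following types:
\begin{itemize}
\item[(a)] a simple path whose two endpoints are odd and whose other vertices are even;
\item[(b)] a simple cycle with exactly one odd vertex, denoted by $\oo$;
\item[(c)] a simple cycle with only even vertices.
\end{itemize}
Degrees are always computed in $\cG$. Indeed, if there are two odd vertices, a path with the fewest edges among those joining two distinct odd vertices is of type (a). Otherwise, any simple cycle is of type (b) or (c).

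Let $\ell$ be the length of $\cP$, and $\cP_L$ its dilation. We define $h=h(L)$ by
\[
kT(h)=\ell L\quad\text{in cases (a), (c)},\qquad kT(h)-2\sigma(h)=\ell L\quad\text{in case (b)}.
\]
By Lemma \ref{lem: ode}, the left-hand sides have negative derivative on an interval $(0,h_0]$ independent of $k$, and diverge as $h\to0$. Since $L/k\to\infty$, there is a unique solution in this interval. It is smooth in $L$ and tends to $0$. Moreover $T=O(L^{1-\alpha})=o(L)$, so that
\begin{equation}\label{tame}
e^{CT}\lesssim1,\qquad h^{-1}\lesssim1,\qquad|T'|\lesssim1,\qquad|y_i|+|y_i'|\lesssim1\ \text{ on }[0,kT].
\end{equation}

We first define $Z$ on $\cP_L$.
\begin{itemize}
\item[(a)] Identify $\cP_L$ with $[0,kT]$, and put $Z=U$.
\item[(b)] Identify $\cP_L$ with $[\sigma,kT-\sigma]$, both endpoints representing $\oo$, and put $Z=U$.
\item[(c)] Identify $\cP_L$ with $\R/kT\Z$, with the origin at a fixed vertex, and put $Z(x)=U(x-\theta T)$, where $\theta\in\R/\Z$.
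\end{itemize}
In cases (a) and (b) we take $n=0$, and the terms containing $\beta$ or $Y$ below are absent. In case (c) we take $n=1$, with $Y=Y_1$ equal to $Z'$ on $\cP_L$ and to $0$ elsewhere.

A \emph{branch} at a vertex $\vv$ of $\cP_L$ is a segment $[0,\ell_0L/2]$ which starts at $\vv$ and runs along an edge not in $\cP_L$. An edge with both ends on $\cP_L$ contains two branches, with disjoint interiors. The number of branches is odd at $\oo$ and even at every other vertex of $\cP_L$. We can therefore fix a sign $s=\pm1$ for each branch, so that
\begin{equation}\label{signs}
\sum_{\text{branches at }\vv}s=0\quad\text{if }\vv\ne\oo,\qquad\sum_{\text{branches at }\oo}s=1.
\end{equation}
Let $t:=Z(\vv)\in[a,b]$, and let $r>0$ be defined by $\phi(r)=t$. Since $0<t<M$, $r$ is a smooth function of $t$. Note that
\begin{equation}\label{rt}
W(t)\ge h,\qquad r\le C+\log(1/a)\le CT.
\end{equation}
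On a branch at $\vv$ with sign $s$, we set
\[
Z(x):=\chi\Big(\frac{x}{\ell_0L}\Big)\phi(x-sr),\qquad\text{so that}\qquad Z(0)=t,\quad Z'(0)=s\sqrt{W(t)}.
\]
On the rest of $\cG_L$ we set $Z=0$.

\begin{lemma}\label{lem: adm}
This family is admissible.
\end{lemma}

\begin{proof}
The regularity in the parameters and (A1) are clear. Condition (A2) follows from Lemma \ref{lem: ode}(ii), since the branches contribute $O(1)$.

The function $Z$ satisfies the Kirchhoff conditions exactly. At $\vv\ne\oo$, the outgoing derivatives along $\cP_L$ add up to zero, and so do those along the branches, by \eqref{signs}. At $\oo$, the two outgoing derivatives along $\cP_L$ both equal $-\sqrt{h/3}$. Hence $W(t)=4h/3$, and the branches contribute $\sqrt{W(t)}=2\sqrt{h/3}$, as required. Furthermore, $Z$ solves \eqref{ode} except on the parts $x\ge\ell_0L/4$ of the branches, where $|Z|+|Z''|\le Ce^{r-x}$. In view of \eqref{rt}, (A3) follows.

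It remains to prove (A4). Let $\cL y=F+\beta Y$ with Kirchhoff conditions, and put
\[
\eps:=\|F\|_2+\left|\int yY\right|+e^{-\ell_0L/8}\|y\|.
\]
It suffices to show that $\|y\|+|\beta|\lesssim\eps$, because the last term of $\eps$ can then be absorbed.

\smallskip
\emph{Step 1) Elimination of the branches.} On a branch at $\vv$ with sign $s$, let
\[
\zeta(x):=\chi\Big(\frac{x}{\ell_0L}\Big)\frac{\phi'(x-sr)}{\phi'(-sr)}.
\]
Since $\phi'(-sr)=s\sqrt{W(t)}$, we have
\[
\zeta(0)=1,\qquad\zeta'(0)=s\gamma,\qquad\text{where}\quad\gamma:=\frac{W'(t)}{2\sqrt{W(t)}}=O(h^{-1/2}).
\]
Also, $\cL\zeta=0$ for $x\le\ell_0L/4$. By \eqref{tame} and \eqref{rt}, $\|\zeta\|_2\lesssim1$ and $\|\cL\zeta\|_2\lesssim e^{-\ell_0L/4}$. Multiplying the equation by $\zeta$ and integrating by parts on the branch, we get
\begin{equation}\label{dtn}
y'(0)=s\gamma\,y(\vv)+\int F\zeta-\int y\,\cL\zeta=s\gamma\,y(\vv)+\tO(\eps).
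\end{equation}
Now sum over the branches at $\vv$, using \eqref{signs} and the Kirchhoff condition. The outgoing derivatives of $y$ \emph{along $\cP_L$} add up to
\begin{equation}\label{jumps}
\tO(\eps)\quad\text{at }\vv\ne\oo,\qquad-\gamma\,y(\oo)+\tO(\eps)\quad\text{at }\oo.
\end{equation}

\smallskip
\emph{Step 2) Estimate on $\cP_L$.} In case (c), shift the coordinate so that $Z=U$ and $Y=y_1$, and represent $\cP_L$ by $[0,kT]$. Multiply the equation by $y_1$ and integrate around the cycle. By \eqref{jumps}, $|\beta|\,\|Y\|_2^2\lesssim\eps$. As $\|Y\|_2\ge c$, this gives $|\beta|\lesssim\eps$.

Thus, in all cases, on the interval representing $\cP_L$ the function $y$ is continuous and solves $\cL y=\tO(\eps)$ in $L^2$ between the vertices. Its derivative has a bounded number of jumps, each of size $\tO(\eps)$. By variation of constants, Lemma \ref{lem: ode}(iii) and \eqref{tame}, there are $A,B\in\R$ such that
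\[
y=Ay_1+By_2+\tO(\eps),\qquad y'=Ay_1'+By_2'+\tO(\eps)
\]
uniformly on this interval. By \eqref{monodromy},
\begin{equation}\label{shift}
(Ay_1+By_2)(x+kT)=(A-BkT')y_1(x)+By_2(x).
\end{equation}
We claim that $|A|+|B|\lesssim\eps$. Recall that $y_2'(0)=0$, $|y_1'(0)|\ge c$ and $|T'|\ge c/h$.

In case (a), \eqref{jumps} at the two endpoints gives $Ay_1'(0)=\tO(\eps)$ and $(A-BkT')y_1'(0)=\tO(\eps)$, which proves the claim.

In case (c), the relation $y'(0^+)-y'(kT^-)=\tO(\eps)$ gives $BkT'y_1'(0)=\tO(\eps)$, so that $|B|\lesssim\eps$. Then $\int yY=A\|Y\|_2^2+\tO(\eps)$ gives $|A|\lesssim\eps$.

In case (b), use \eqref{shift} at $x=-\sigma$ and the parity of $y_1,y_2$. The condition $y(\sigma)=y(kT-\sigma)$ becomes $(2A-BkT')y_1(\sigma)=\tO(\eps)$. Since $y_1(\sigma)=-\sqrt{h/3}$, it follows that
\begin{equation}\label{AB}
A=\tfrac12BkT'+\tO(\eps).
\end{equation}
The condition $y'(\sigma)-y'(kT-\sigma)+\gamma y(\sigma)=\tO(\eps)$ from \eqref{jumps} becomes
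\[
BkT'y_1'(\sigma)+2By_2'(\sigma)+\gamma\big(Ay_1(\sigma)+By_2(\sigma)\big)=\tO(\eps).
\]
At $\oo$ we have $W'(t)=2y_1'(\sigma)$ and $\sqrt{W(t)}=-2y_1(\sigma)$, whence $\gamma y_1(\sigma)=-y_1'(\sigma)/2$. Inserting \eqref{AB}, we obtain
\[
B\left[\tfrac34kT'y_1'(\sigma)+2y_2'(\sigma)+\gamma y_2(\sigma)\right]=\tO(\eps).
\]
As $y_1'(\sigma)\to\phi''(0)\ne0$, the bracket has modulus at least $ck/h-Ch^{-1/2}\ge1$. The claim follows.

\smallskip
\emph{Step 3) Conclusion.} We now know that $|y|\lesssim\eps$ on $\cP_L$. By \eqref{dtn}, the Cauchy data of $y$ at the origin of each branch are $\tO(\eps)$. Gronwall's lemma then gives $|y|\lesssim\eps$ on the initial segment $[0,r+C]$ of each branch, whose length is $O(T)$. For a suitable $C$, these segments and $\cP_L$ cover the set $\Omega$ of \eqref{coercive}, and their total length is $O(L)$. Hence \eqref{coercive} yields $\|y\|\lesssim\eps$.
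\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: core}]
Let $u$, $w$ and $\beta$ be given by Lemma \ref{lem: red}. In cases (a) and (b), $u$ solves \eqref{nls} for every $L$. Its mass is continuous in $L$ and, by \eqref{expansion}, is larger than $\mu$ at $L=L_k/2$ and smaller than $\mu$ at $L=2L_k$. So it equals $\mu$ for some $L$.

In case (c), consider the $C^1$ function
\[
\Phi(L,\theta):=J_L(u)-\frac{\mu L^2}{2}\qquad\text{on }[L_k/2,2L_k]\times\R/\Z.
\]
By \eqref{expansion},
\[
\Phi(\tau L_k,\theta)=\mu L_k^2\left(\frac{\tau^{2-\alpha}}{2-\alpha}-\frac{\tau^2}2+o(1)\right),\qquad\tau\in[1/2,2].
\]
The limit of the expression in parentheses has a strict maximum at $\tau=1$. Hence, for large $k$, $\Phi$ attains its maximum at an interior point, where $\partial_\theta\Phi=\partial_L\Phi=0$.

On $\cP_L$ we have $\partial_\theta Z=-TY$. Differentiating $\int wY=0$, we get $\int Y\partial_\theta w=-\int w\,\partial_\theta Y=o(1)$. Therefore
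\[
0=\partial_\theta\Phi=L^{2-\alpha}\beta\int Y(\partial_\theta Z+\partial_\theta w)=-L^{2-\alpha}\beta\left(T\|Y\|_2^2+o(1)\right),
\]
and $\beta=0$. Thus $J_L'(u)=0$ at this point, and
\[
0=\partial_L\Phi=L\left(\int_\cG u^2-\mu\right).
\]
In all cases, the last statement of Lemma \ref{lem: red} completes the proof.
\end{proof}

\section{Trees with infinitely many edges}\label{sec: tree}

On the non-exceptional graphs left out by Proposition \ref{prop: core}, we place $k$ solitons on $k$ different edges. Each one is kept in place by the repulsion of the two endpoints of its edge.

\begin{proposition}\label{prop: tree}
If $\cG\in\mathbf G$ is a tree with infinitely many edges and at most one odd vertex, then the conclusions of Theorem \ref{thm: compact} hold on $\cG$.
\end{proposition}

\begin{proof}
The graph has infinitely many bounded edges, no vertex of degree two, and at most one of degree one. We can thus choose $k$ bounded edges $\edge_j\simeq[0,\ell_j]$, without common vertices, whose endpoints have degree at least $3$. Let $K:=1+(M+1)^{p-2}$ and $\delta:=\ell_0/(16K)$. Fix $\eta\in C_c^\infty(-1,1)$ with $\int\eta\phi'=1$. For $\theta_j\in[\delta,\ell_j-\delta]$, define on the dilated edge $L\edge_j$
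\[
\chi_j(x):=\chi\Big(\frac{x-L\theta_j}{\delta L}\Big),\qquad Z(x):=\chi_j(x)\phi(x-L\theta_j),\qquad Y_j(x):=\eta(x-L\theta_j).
\]
These functions are extended by zero, and $n=k$.

\smallskip
\emph{Step 1) The family is admissible.} Only (A4) needs a proof. The operator
\[
\cL_0=-\frac{d^2}{dx^2}+1-(p-1)\phi^{p-2}:H^1(\R)\to H^{-1}(\R)
\]
is symmetric and Fredholm of index zero, and its kernel is spanned by $\phi'$. Since $\int\eta\phi'\ne0$, the map $(\psi,\beta)\mapsto(\cL_0\psi-\beta\eta,\int\psi\eta)$ is an isomorphism.

Let $y,F,\beta$ be as in (A4). After a translation by $L\theta_j$,
\[
\cL_0(\chi_jy)-\beta_j\eta=\chi_jF-2\chi_j'y'-\chi_j''y+(p-1)(Z^{p-2}-\phi^{p-2})\chi_jy,
\]
and hence
\[
\|\chi_jy\|+|\beta_j|\le C\left(\|F\|_{L^2(L\edge_j)}+\left|\int yY_j\right|+L^{-1}\|y\|_{H^1(L\edge_j)}\right).
\]
We square these inequalities and sum over $j$. Since $\Omega\subset\bigcup_j\{\chi_j=1\}$ and the $Y_j$ have disjoint supports, (A4) follows from \eqref{coercive}.

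\smallskip
\emph{Step 2) The sign of $\beta_j$ on the boundary.} Let $v=Z+w$ be given by Lemma \ref{lem: red}. It satisfies the Kirchhoff conditions, and $\|w\|_\infty=o(1)$. The quantity $W(v)-(v')^2$ has derivative $2\beta_jY_jv'$ on $L\edge_j$. Its values $h^-$ and $h^+$ at the two ends $0$ and $L\ell_j$ thus satisfy
\begin{equation}\label{poho}
h^+-h^-=2\beta_j\int Y_jv'=2\beta_j(1+o(1)).
\end{equation}
Suppose that $\theta_j=\delta$, and put $R:=\ell_0L$. We show that $\beta_j>0$.

Outside the support of the $Y_i$ we have $v''=qv$, with $q=1-v_+^{p-2}$ and $|q|\le K$. Where, in addition, $Z=0$, we have $|v|\le1$ and $9/16\le q\le1$. This is the case on the segment $[R/2,R]$ of $L\edge_j$. By comparison, $|v|\le Ce^{-3R/16}$ within distance $1$ of its midpoint, and by the equation the same bound holds for $|v'|$ at the midpoint. Therefore
\begin{equation}\label{hplus}
|h^+|\le Ce^{-3R/8}.
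\end{equation}

Now let $t:=v(0)$ and $d:=v'(0)$, computed on $L\edge_j$. Since $v(\delta L-1)=\phi(1)+o(1)$, Gronwall's lemma on $[0,\delta L-1]$ gives
\begin{equation}\label{cauchy}
|t|+|d|\ge ce^{-K\delta L}=ce^{-R/16}.
\end{equation}
We claim that $|d|\ge\frac43|t|$. We may assume that $|t|>|d|/2$, so that $|t|\ge ce^{-R/16}$. Let $\edge$ be any other edge at this vertex; it carries no soliton. On its initial segment $[0,R]$, write $v=tz_0+v(R)z_1$, where $z_0$ and $z_1$ solve $z''=qz$ with boundary values $(1,0)$ and $(0,1)$. By comparison,
\[
0\le z_0\le e^{-3x/4},\qquad0\le z_1\le\frac{\sinh(3x/4)}{\sinh(3R/4)}.
\]
Consequently,
\[
-\operatorname{sign}(t)\,v_\edge'(0)\ge\tfrac34|t|-e^{-R/2}\ge\tfrac23|t|.
\]
There are at least two such edges, so the claim follows from the Kirchhoff condition. Together with \eqref{cauchy}, it yields
\[
h^-\le t^2-d^2\le-ce^{-R/8}.
\]
By \eqref{poho} and \eqref{hplus}, $\beta_j>0$. Exchanging the two ends of the edge, we find in the same way that $\beta_j<0$ when $\theta_j=\ell_j-\delta$.

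\smallskip
\emph{Step 3) Conclusion.} The map $(\theta,L)\mapsto(\beta,\int_\cG u^2-\mu)$ is continuous on the box
\[
\prod_{j=1}^k[\delta,\ell_j-\delta]\times[L_k/2,2L_k].
\]
By Step 2 and \eqref{expansion}, each of its components has opposite signs on the corresponding pair of faces. The Poincar\'e--Miranda theorem provides a zero, and Lemma \ref{lem: red} applies.
\end{proof}

\section{Exceptional graphs and proof of the main results}\label{sec: end}

\begin{proposition}\label{prop: exc}
Let $\cG$ be exceptional and $p>6$. Then problem \eqref{mass}--\eqref{nls} has a solution for every $\mu>0$. Moreover, there exist $C,\lambda_0>0$ such that every solution of \eqref{nls} with $\lambda\ge\lambda_0$ has mass at most $C\lambda^{-\alpha/2}$.
\end{proposition}

\begin{proof}
We root the tree at its odd vertex if there is one, and at any vertex otherwise. All the other vertices are even. There is at least one half-line, since a compact tree has two vertices of degree one.

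\smallskip
\emph{Step 1) Existence.} Moving away from the root, we construct a continuous function $f:\cG\to\R$ with three properties: it vanishes at the root; it is affine with slope $\pm1$ on each edge; and its outgoing slopes add up to zero at every vertex other than the root. Since $\phi'(0)=0$, the function
\[
u_L:=L^{2/(p-2)}\phi(Lf)
\]
solves \eqref{nls} with $\lambda=L^2$, for every $L>0$. Its mass is continuous in $L$. Each edge contributes at most $mL^{-\alpha}$, so the mass tends to $0$ as $L\to\infty$. A half-line starting at $\vv$ contributes at least $L^{-\alpha}\int_{L|f(\vv)|}^\infty\phi^2$, so the mass tends to $+\infty$ as $L\to0$. Hence every mass is attained.

\smallskip
\emph{Step 2) Edges with non-positive level.} Let $v$ be a positive critical point of $I$ on $\cG_L$, with $L$ large, and let $h_\edge$ be its level on the edge $\edge$. On half-lines, $h_\edge=0$.

Suppose that $h_\edge\le0$. Every critical point of $v$ on $\edge$ has $v\ge M$ and is a strict maximum, so $v$ has at most two intervals of monotonicity there. The set $\{v\ge1\}\cap\edge$ is an interval on which $(v-1)''\le-(p-2)(v-1)$. By Sturm's theorem, its length is at most $\pi/\sqrt{p-2}$. Where $v<1$, we have $(v')^2\ge v^2/2+|h_\edge|$. Thus, if $h_\edge<0$,
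\[
\ell_0L\le C+2\int_0^1\frac{dt}{\sqrt{t^2/2+|h_\edge|}},
\]
which forces $|h_\edge|\le e^{-cL}$. In particular $v$ is bounded on $\edge$, because $W(v)\ge h_\edge$. The same decomposition then gives, for $h_\edge\le0$,
\[
\int_\edge v^2\le C+2\sqrt2\int_0^1t\,dt\le C.
\]

\smallskip
\emph{Step 3) All the levels are exponentially small.} We prove that $|h_\edge|\le Ce^{-cL}$ on every edge, by induction from the half-lines towards the root. Let $\edge$ be a bounded edge, and let $\vv$ be its endpoint farther from the root. An odd number $N$ of further edges meet at $\vv$; assume that their levels $h_1,\dots,h_N$ satisfy $|h_i|\le\rho$. By Step 2 we may suppose that $h_\edge>0$. Then $\omega:=W(v(\vv))\ge h_\edge>0$, and the Kirchhoff condition reads
\[
\sqrt{\omega-h_\edge}=\Big|\sum_{i=1}^N\pm\sqrt{\omega-h_i}\Big|.
\]
Each square root on the right differs from $\sqrt\omega$ by at most $\rho/\sqrt\omega$. \emph{Since $N$ is odd}, the right-hand side is at least $\sqrt\omega-N\rho/\sqrt\omega$. Therefore
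\[
h_\edge=\big(\sqrt\omega-\sqrt{\omega-h_\edge}\big)\big(\sqrt\omega+\sqrt{\omega-h_\edge}\big)\le2N\rho.
\]
As there are finitely many edges, the induction gives the claim.

\smallskip
\emph{Step 4) Conclusion.} If $h_\edge>0$, then $\edge$ is bounded and $v$ coincides on $\edge$ with a translate of $U_{h_\edge}$. By Step 3 and Lemma \ref{lem: ode}(i), its period is at least $cL$. So $\edge$ is covered by a bounded number of periods, and $\int_\edge v^2\le C$ by Lemma \ref{lem: ode}(ii). Together with Step 2, this gives $\int_{\cG_L}v^2\le C$, and we conclude by \eqref{scaling}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: compact} and \ref{thm: general}]
A compact graph has a cycle or two vertices of degree one, so Theorem \ref{thm: compact} follows from Proposition \ref{prop: core}. A non-exceptional graph in $\mathbf G$ is covered by Proposition \ref{prop: core} or by Proposition \ref{prop: tree}. Exceptional graphs are covered by Proposition \ref{prop: exc}; they have infinite length, so the solutions are not constant.
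\end{proof}

We finally show that the assumption $p>6$ cannot be weakened.

\begin{proposition}\label{prop: sharp}
Let $\cG$ be compact and $2<p\le6$. If $\mu$ is small enough, the only solution of \eqref{mass}--\eqref{nls} is the constant one.
\end{proposition}

\begin{proof}
Let $u$ be a solution and $S:=\max u$. Integrating the equation over $\cG$, we see that $\lambda>0$, and hence $u''\ge-S^{p-1}$. At a maximum point all the outgoing derivatives vanish, by the Kirchhoff condition if the point is a vertex. So $u\ge S/2$ on a segment of length $\min\{\ell_0/2,S^{-(p-2)/2}\}$, and
\[
\mu\ge\tfrac14\min\left\{\ell_0S^2/2,\ S^{(6-p)/2}\right\}.
\]
Since $p\le6$, $S$ is small when $\mu$ is small. Let $\bar u$ be the mean value of $u$. Testing the equation with $u-\bar u$, we obtain
\[
\int_\cG|u'|^2\le\int_\cG(u^{p-1}-\bar u^{p-1})(u-\bar u)\le(p-1)S^{p-2}\int_\cG(u-\bar u)^2.
\]
For small $S$, the Poincar\'e inequality implies that $u=\bar u$.
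\end{proof}

\end{document}
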